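\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Entanglement thermodynamics without a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entanglement thermodynamics of black holes has rested on numerical lattice calculations and on a choice among several definitions of energy. We formulate it in the continuum and determine its equation of state up to constant factors. The energy $E$ is the Killing energy that an operation on one side of a surface injects into the ground state of a free scalar field. The entropy $S(E)$ is half the largest mutual information that such an operation can set up between an apparatus and the other side. For spheres in Minkowski, Schwarzschild and Reissner--Nordstr\"om spacetimes we prove that $S\asymp\A^{1/3}E^{2/3}$ above an explicit threshold, where $\A$ is the area in the optical metric. The constants do not depend on the mass, the charge or the radius. The same expression gives the number of qubits that can be teleported through the vacuum. Near a horizon, the small backreaction condition then yields the area law and a temperature comparable to the Hawking temperature. The corresponding law is proved for general smooth compact surfaces in three or more space dimensions.
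\end{abstract}

\section{Introduction}

A black hole with horizon area $A$ and surface gravity $\kappa$ has entropy $S_{BH}=A/4$ and temperature $T_{BH}=\kappa/2\pi$ in Planck units~\cite{BH}. Vacuum entanglement is a candidate for the origin of this entropy, because the entanglement entropy of a field with cutoff length $a$ is of order $A/a^2$~\cite{BKLS,Srednicki}.

Mukohyama's thesis~\cite{thesis}, which builds on work with Seriu and Kodama~\cite{MSK}, tests this candidate against the whole of black hole thermodynamics. A scalar field in the Boulware state is put on a radial lattice and divided at a sphere a few sites above the horizon. For four definitions of entanglement energy, the numerical results have the form
\begin{equation}
 S_{ent}\sim A/a^2,\qquad E_{ent}\sim\kappa A/a^2,\qquad T_{ent}\sim T_{BH}.
 \label{eq:lattice}
\end{equation}
The thesis also makes two conjectures. The first is that $S_{ent}$ measures the information that can be teleported across the surface. The second is that maximizing the entanglement, with the energy fixed by a small backreaction condition, gives $T_{BH}$ up to a factor of order unity.

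Chandran and Shankaranarayanan~\cite{CS} extended (\ref{eq:lattice}) to further backgrounds, again numerically on a lattice and with an adjustable factor in the energy. In the continuum, the vacuum supplies unlimited entanglement if energy is disregarded~\cite{embezzle}, and Rindler modes can serve for teleportation~\cite{FR}. B\'eny, Chubb, Farrelly and Osborne~\cite{BCFO} therefore proposed to measure the entanglement that is accessible with a given energy. From lattice scaling they argued heuristically that $\Delta E\propto\Delta S^{d/(d-1)}$ in $d$ space dimensions. Hackl and Jonsson~\cite{HJ} found the minimal cost of extracting a single pair of partner modes. Other related bounds concern regions separated by a gap~\cite{HS}, the Bekenstein bound~\cite{Bek}, and many-body states of given energy~\cite{GA}. We know of no proof of the relation between energy, area and accessible entanglement for a continuum field.

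In this paper we prove such a relation. We adopt the operational viewpoint of Ref.~\cite{BCFO}, and count the energy injected by the sender. In four spacetime dimensions the result is
\begin{equation}
 S(E)\asymp\A^{1/3}E^{2/3},\qquad T_{ent}\asymp(E/\A)^{1/3},\qquad \A=\int\frac{dA}{-g_{tt}},
 \label{eq:main}
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. The upper bound covers every operation, Gaussian or not, and needs no gap between the two regions. The lower bound comes from a teleportation protocol that uses a single copy of the vacuum. The relations (\ref{eq:lattice}) describe one point on the curve (\ref{eq:main}), and both conjectures hold in this operational form.

Section~\ref{sec:def} contains the definitions. The upper bound is proved in section~\ref{sec:upper} and the protocol is constructed in section~\ref{sec:tele}. Section~\ref{sec:compare} combines them and treats black holes, and section~\ref{sec:disc} discusses the scope of the result. Two technical lemmas are proved in the appendices.

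\section{Entanglement entropy, energy and temperature}
\label{sec:def}

\subsection{Model description}

We consider a massless, minimally coupled real scalar field on a static spacetime
\[
 ds^2=N^2(-dt^2+\tilde g).
\]
The optical metric $\tilde g$ is assumed to be a complete metric on a manifold $\Sigma$ of dimension $d\ge3$. Distances, gradients and volumes $|U|$ refer to $\tilde g$. Let $d\mu=N^{d-1}d\mathrm{vol}_{\tilde g}$ and $\hh=L^2(\Sigma,\mu)$. The field equation is $\ddot\phi=-L\phi$, where $\langle\psi,L\psi\rangle=\|\nabla\psi\|^2$, and its solutions propagate with speed at most one. We set $h=L^{1/2}$.

The trace norm, Hilbert--Schmidt norm and singular values of an operator are written $\|\cdot\|_1$, $\|\cdot\|_2$ and $s_j$. We assume that the local density of modes is at most a multiple of the flat one:
\begin{equation}
 \|1_U\,1(h\le k)\|_2^2\le K|U|k^d\qquad\text{for all measurable $U\subset\Sigma$ and $k>0$}.
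 \label{eq:W}
\end{equation}
This is immediate in Minkowski spacetime, and Lemma~\ref{lem:RN} establishes it for black holes. Constants $c$, $C$ and those implied by $\lesssim$ depend only on $d$ and $K$, unless stated otherwise. For $-2\le p\le1$, integration of (\ref{eq:W}) gives
\begin{equation}
 \|1_Uh^{-p}1(h\le k)\|_2^2\lesssim|U|k^{d-2p},\qquad
 \|1_Uh^{-p}e^{-\tau h}\|_2^2\lesssim|U|\tau^{2p-d}.
 \label{eq:HS}
\end{equation}
In particular $h$ is injective, and $1_Uh^{-1}$ is bounded when $|U|<\infty$.

Let $\mathcal F$ be the Fock space over $\hh$, $H$ the second quantization of $h$, and $|0\rangle$ the ground state. Outside a black hole this is the Boulware state. With $a(z)$ antilinear in $z$, put $\Phi(z)=a(z)+a^\dagger(z)$. For real $u,v\in C_c^\infty(\Sigma)$ define
\[
 z(v,u)=h^{-1/2}v+ih^{1/2}u,\qquad \phi(v)+\pi(u)=2^{-1/2}\Phi(z(v,u)),
\]
so that $[\phi(v),\pi(u)]=i\langle v,u\rangle$. The vectors $z(v,u)$ are dense in $\hh$ and lie in the domain of $h^{-1/2}$.

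The receiver, Bob, controls an open set $B\subset\Sigma$ with smooth compact boundary. The sender, Alice, controls its complement. Let $\K(B)$ be the closure of the set of $z(v,u)$ with $u,v\in C_c^\infty(B)$. Bob's algebra $\mathfrak A(B)$ is generated by the operators $e^{i\Phi(z)}$ with $z\in\K(B)$.

\subsection{Definitions}

An \emph{operation} of Alice is an isometry $V:\mathcal F\to\mathcal F\otimes\mathcal H_R$ such that $VO=(O\otimes1)V$ for all $O\in\mathfrak A(B)$. Here $R$ is her whole apparatus, including its measurement records. Every coupling of an apparatus to the field on her side has this form. The resulting state $\Psi=V|0\rangle$ agrees with the ground state on $\mathfrak A(B)$, and the \emph{energy} of the operation is $\langle H\rangle_\Psi$.

Let $I(R{:}B)$ be the mutual information between $R$ and $\mathfrak A(B)$, that is, the relative entropy of their joint state with respect to the product of its marginals. We define
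\begin{equation}
 S(E)=\tfrac12\sup\{I(R{:}B):\langle H\rangle_\Psi\le E\},\qquad 1/T_{ent}=dS/dE.
 \label{eq:S}
\end{equation}
Alice may choose at random between two operations and record her choice. The energy is then the average of the two energies, and the mutual information is at least the average. Hence $S$ is concave and nondecreasing, with $S(0)=0$. Either one-sided derivative may be used in (\ref{eq:S}).

On a lattice this definition contains the quantities of Ref.~\cite{thesis}. There Alice can move her whole subsystem into $R$ and replace it by an uncorrelated copy. This leaves the field in the state $\rho_1\otimes\rho_2$, whose energy is the fourth entanglement energy of Ref.~\cite{thesis}. At that energy $S(E)$ equals the usual entanglement entropy. In the continuum no such operation exists, and the energy takes over the role of the cutoff.

In a \emph{teleportation protocol}, Alice first performs an operation. Afterwards she acts on her apparatus and her input, Bob acts on $\mathfrak A(B)$ and his own apparatus, and classical messages may pass freely in both directions. Suppose that $m$ qubits are teleported with entanglement fidelity at least $1/2$. If the shared state were replaced by the product of its marginals, the fidelity would be at most $2^{-m}$. Monotonicity of relative entropy, applied to the fidelity test, gives
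\begin{equation}
 I(R{:}B)\ge(m/2-1)\ln2.
 \label{eq:Fano}
\end{equation}

\section{An upper bound on the entropy}
\label{sec:upper}

In this section $\Psi\in\mathcal F\otimes\mathcal H_R$ is any unit vector that has energy $E<\infty$ and agrees with the ground state on $\mathfrak A(B)$. The map $z\mapsto a(h^{1/2}z)\Psi$ has squared Hilbert--Schmidt norm $E$. Hence there is a positive operator $\Gamma$ such that, on the domain of $h^{-1/2}$,
\begin{equation}
 |z|_\Psi:=\|a(z)\Psi\|=\|\Gamma h^{-1/2}z\|,\qquad\|\Gamma\|_2^2=E.
 \label{eq:Gamma}
\end{equation}
We first bound $I(R{:}B)$ in terms of the occupation numbers $|z|_\Psi^2$. We then show that only modes near the surface contribute.

\subsection{Mutual information and occupation numbers}

For $g,g'$ of the form $z(v,u)$ with $u,v\in C_c^\infty(B)$, we call $(z_+,z_-)=(g+ig',g-ig')$ a \emph{pair}. It labels Bob's operator $\Phi(g)+i\Phi(g')=a^\dagger(z_+)+a(z_-)$. If $(z_+,z_-)$ is a pair, so is $(z_-,z_+)$.

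\begin{lemma}\label{lem:MI}
Suppose that compact operators $F$ and $F'$ satisfy
\begin{equation}
 |z_+|_\Psi^2\le\|Fz_+\|^2+\|F'z_-\|^2
 \label{eq:hyp}
\end{equation}
for every pair. Then
\begin{equation}
 I(R{:}B)\le\int_0^1\left[\Tr\ln\Bigl(1+\frac{4F^*F}{y}\Bigr)+\Tr\ln\Bigl(1+\frac{4F'^*F'}{y^2}\Bigr)\right]dy.
 \label{eq:MI}
\end{equation}
\end{lemma}

\begin{proof}
Let $\bb$ be the space of $z(v,u)$ with $u,v$ in a finite-dimensional subspace of $C_c^\infty(B)$. It describes finitely many oscillators. Relative entropy converges along increasing generating subalgebras~\cite{OP}, so it is enough to bound $I(R{:}\bb)$.

Let $\cc$ be the symplectic complement of $\bb$ in the finite-dimensional complex space $\mathfrak e=\bb+i\bb$. Strong subadditivity gives $I(R{:}\bb)\le S(\bb)+S(\bb|\cc)$, where $S(\bb|\cc)$ is the conditional von Neumann entropy. The ground state is pure on $\mathfrak e$, so for it the right side vanishes. Since $S(\bb)$ is the same in both states,
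\begin{equation}
 I(R{:}\bb)\le S(\bb|\cc)_\Psi-S(\bb|\cc)_0.
 \label{eq:cond}
\end{equation}
The conditional entropy does not decrease when a state is replaced by the Gaussian state with the same first and second moments~\cite{EW}. By concavity we may first mix the state with its image under $\Phi\to-\Phi$. Thus we may replace $\Psi$ on $\mathfrak e$ by the centred Gaussian state with the same uncentred second moments.

A Gaussian state of $q$ modes with covariance matrix $W$ (equal to $1$ in the vacuum) and symplectic matrix $\Omega$ has entropy
\begin{equation}
 q\ln\frac e2+\frac12\int_0^1\ln\det(W+it\Omega)\,dt.
 \label{eq:logdet}
\end{equation}
This formula is recorded in Ref.~\cite{RRBLT}, and follows by integrating $\ln(\nu^2-t^2)$ for each symplectic eigenvalue $\nu$. (For the use of block determinants at $t=0$, see Ref.~\cite{LHAW}.)

Write elements of the complexification $\mathfrak e^{\mathbb C}$ as $z=(z_+,z_-)$, with associated operator $O_z=a^\dagger(z_+)+a(z_-)$. Then $W+it\Omega$ is the matrix of the Hermitian form
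\[
 M_t(z)=(1+t)\|O_z\Psi\|^2+(1-t)\|O_z^*\Psi\|^2 .
\]
In the ground state this form is $M_t^0(z)=(1+t)\|z_+\|^2+(1-t)\|z_-\|^2$. The difference $w=M_t-M_t^0$ is independent of $t$ and vanishes on $\bb^{\mathbb C}$. Moreover $w(z_+,0)=2|z_+|_\Psi^2$ and $w(0,z_-)=2|z_-|_\Psi^2$.

For $z\in\bb^{\mathbb C}$ put
\[
 z^t=\Bigl(\frac{z_+}{1+t},\,-\frac{z_-}{1-t}\Bigr).
\]
For any $z'\in\mathfrak e^{\mathbb C}$ we have $M_t^0(z^t,z')=[O_z^*,O_{z'}]$. Hence the vectors $z^t$ form the $M_t^0$-orthogonal complement $\mathfrak f_t$ of $\cc^{\mathbb C}$. Fischer's inequality states that the determinant of a positive form is at most the product of the determinants of its two diagonal blocks. We apply it to $\mathfrak f_t\oplus\cc^{\mathbb C}$, where it is an equality for $M_t^0$. By (\ref{eq:cond}) and (\ref{eq:logdet}),
\begin{equation}
 I(R{:}\bb)\le\frac12\int_0^1\ln\frac{\det(M_t^0+w)|_{\mathfrak f_t}}{\det M_t^0|_{\mathfrak f_t}}\,dt.
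 \label{eq:Fischer}
\end{equation}

The condition $w(z)=0$ says that the cross term of $w$ between $(z_+,0)$ and $(0,z_-)$ equals $-2|z_+|_\Psi^2-2|z_-|_\Psi^2$. Eliminating this term, we find
\begin{align*}
 (1-t^2)\,w(z^t)&=\frac{4|z_+|_\Psi^2}{1+t}+\frac{4|z_-|_\Psi^2}{1-t},\\
 (1-t^2)\,M_t^0(z^t)&=(1-t)\|z_+\|^2+(1+t)\|z_-\|^2.
\end{align*}
Now insert (\ref{eq:hyp}) for $(z_+,z_-)$ and for $(z_-,z_+)$. With $y=1-t$ and $P=4F^*F/y+4F'^*F'/y^2$, the first line is at most
\[
 (1-t)\langle z_+,Pz_+\rangle+(1+t)\langle z_-,Pz_-\rangle .
\]
By the min--max principle, the logarithm in (\ref{eq:Fischer}) is at most $2\Tr\ln(1+P)$. Finally, $\Tr\ln(1+P_1+P_2)\le\Tr\ln(1+P_1)+\Tr\ln(1+P_2)$ for positive operators. This proves (\ref{eq:MI}).
\end{proof}

\subsection{Spatial division}

Let $U_\eps$ be the set of points at distance less than $4\eps$ from $\partial B$. The next lemma divides each mode into a part near the surface, a part deep on Alice's side, and a part deep on Bob's side. It is proved in Appendix~\ref{app:division}.

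\begin{lemma}\label{lem:division}
Let $\eps>0$ and $n\ge|U_\eps|/\eps^d$. There are real-linear maps $Z_iz=X_iz+Y_i\bar z$ on $\hh$ $(i=0,1,2)$, with $X_i$ and $Y_i$ bounded and complex-linear, such that
\begin{enumerate}
\item[(a)] $X_0+X_1+X_2=1$, $Z_1$ vanishes on $\K(B)$, and $Z_2\hh\subset\K(B)$;
\item[(b)] $\|Y_i\|_1\lesssim n$ and $\|h^{-1/2}Y_i\|_1\lesssim\eps^{1/2}n$;
\item[(c)] $s_j(h^{-1/2}X_0)\lesssim\eps^{1/2}\bigl[(n/j)^{1/(2d)}+(n/j)^{1/2}\bigr]$.
\end{enumerate}
\end{lemma}

\subsection{A proof of the upper bound}

\begin{theorem}\label{thm:upper}
Assume (\ref{eq:W}). If $\Psi$ has energy $E$ and agrees with the ground state on $\mathfrak A(B)$, then for every $\eps>0$
\begin{equation}
 I(R{:}B)\lesssim\eps E+|U_\eps|/\eps^d .
 \label{eq:upper}
\end{equation}
\end{theorem}

\begin{proof}
Let $n$ be the right side of (\ref{eq:upper}), and let $(z_+,z_-)$ be a pair. From $Z_1g=Z_1g'=0$ we get $X_1z_+=-Y_1\bar z_-$. Therefore
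\[
 z_+=X_0z_++X_2z_+-Y_1\bar z_- .
\]
By (b) and (c), three of the four vectors here lie in the domain of $h^{-1/2}$, and hence so does $X_2z_+$.

Next, observe that
\[
 a(X_2z_+)+a^\dagger(Y_2\bar z_+)=\tfrac12\bigl[\Phi(Z_2z_+)+i\Phi(Z_2(iz_+))\bigr].
\]
By (a) the right side consists of fields in $B$. It therefore has the same norm on $\Psi$ as on $|0\rangle$, namely $\|Y_2\bar z_+\|$. Since $\|a^\dagger(x)\Psi\|\le\|x\|+|x|_\Psi$, we obtain $|X_2z_+|_\Psi\le2\|Y_2\bar z_+\|+|Y_2\bar z_+|_\Psi$. Thus, by (\ref{eq:Gamma}),
\[
 |z_+|_\Psi\le\|\Gamma h^{-1/2}X_0z_+\|+2\|Y_2\bar z_+\|+\|\Gamma h^{-1/2}Y_2\bar z_+\|+\|\Gamma h^{-1/2}Y_1\bar z_-\|.
\]
Squaring gives (\ref{eq:hyp}). Here $F$ is twice the column formed by the first three operators and $F'$ is twice the last, each conjugated where it acts on $\bar z_\pm$.

We have $s_j(\Gamma)\le(E/j)^{1/2}\le\eps^{-1/2}(n/j)^{1/2}$, and $s_j(Y)\le\|Y\|_1/j$ for any operator $Y$. Lemma~\ref{lem:division} and the Ky Fan inequalities for sums and products then give
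\[
 s_j(F)^2\lesssim(n/j)^{(d+1)/d}+(n/j)^3,\qquad s_j(F')^2\lesssim(n/j)^3.
\]
For $\gamma>1$ and $\xi>0$,
\[
 \sum_{j\ge1}\ln\bigl(1+\xi(n/j)^\gamma\bigr)\le n\int_0^\infty\ln(1+\xi x^{-\gamma})\,dx=C_\gamma\,n\,\xi^{1/\gamma}.
\]
So the integrand in (\ref{eq:MI}) is $\lesssim n\,(y^{-d/(d+1)}+y^{-2/3})$, and its integral is $\lesssim n$.
\end{proof}

\section{Quantum teleportation}
\label{sec:tele}

An \emph{$\eps$-cell} is a smooth embedding $\iota$ of the cube $(-1,1)^d$ into $\Sigma$ with the following properties. The metric $\iota^*\tilde g$ lies between $\eps^2/4$ and $4\eps^2$ times the Euclidean metric. The function $N$ varies on the cell by a factor of at most $4$. The half $y_1>0$ is mapped into $B$, and the half $y_1<0$ into its complement.

\begin{theorem}\label{thm:tele}
Assume (\ref{eq:W}), and suppose that there are $n\ge C$ disjoint $\eps$-cells. Then Alice can teleport at least $n/2$ qubits, with entanglement fidelity at least $1-e^{-cn}$, after an operation of energy $\lesssim n/\eps$.
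\end{theorem}

\begin{proof}
\emph{Step 1: profiles.} For every $\delta>0$ there are real $u,v\in C_c^\infty((-\frac12,\frac12)^d)$ that vanish near $y_1=0$, with $u$ even and $v$ odd in $y_1$, such that
\begin{equation}
 \int_{y_1>0}uv\,dy=1,\qquad\|u\|_{H^{1/2}}\le\delta,\qquad\|v\|_{H^{-1/2}}\le\delta.
 \label{eq:profile}
\end{equation}
To see this, fix an even bump function $u_0$ in this cube that equals $1$ near the origin. Smooth functions vanishing near a hyperplane are dense in $H^{1/2}(\mathbb R^d)$~\cite{LM}. After symmetrizing and multiplying by a fixed cutoff, we obtain admissible functions $u_k\to u_0$ in $H^{1/2}$. The function $\operatorname{sgn}(y_1)u_0$ has a jump and is not in $H^{1/2}$, so $\|\operatorname{sgn}(y_1)u_k\|_{H^{1/2}}\to\infty$. By duality and density there are admissible $v_k$, bounded in $H^{-1/2}$, with $\int\operatorname{sgn}(y_1)u_kv_k\to\infty$. Rescaling gives (\ref{eq:profile}).

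\emph{Step 2: modes.} In the $i$th cell write $d\mu=J_i(y)\,dy$, and put $\beta_i=(J_i(0)/\eps)^{1/2}$. Note that $J_i\asymp J_i(0)$. Define functions on $\Sigma$, supported in this cell, by $u_i=u/\beta_i$ and $v_i=\beta_iv/J_i$. Let $u_i^\pm$ and $v_i^\pm$ be their parts in $\pm y_1>0$. Then
\[
 (q_i,p_i)=(-\phi(v_i^-),\pi(u_i^-)),\qquad(q_i^B,p_i^B)=(\phi(v_i^+),\pi(u_i^+))
\]
are canonical oscillators of Alice and Bob. The $2n$ variables $q_i^B-q_i=\phi(v_i)$ and $p_i^B+p_i=\pi(u_i)$ commute. We claim that their covariance matrix in the ground state is at most $C\delta^2$ times the identity.

Fix a cutoff $\eta\in C_c^\infty((-1,1)^d)$ equal to $1$ on $(-\frac12,\frac12)^d$. Let $\mathcal E$ map a family $(w_i)$ of functions on $\mathbb R^d$ to the function equal to $\eta w_i/\beta_i$ in the $i$th cell. Let $\mathcal R$ map $\psi$ to the family $\beta_i\eta\,(\psi\circ\iota_i-m_i)$, where $m_i$ is the mean of $\psi\circ\iota_i$ over the cube. The definition of a cell and the Poincar\'e inequality give
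\begin{gather*}
 \|\mathcal Ew\|^2\lesssim\eps\|w\|_{L^2}^2,\qquad\|h\mathcal Ew\|^2\lesssim\eps^{-1}\|w\|_{H^1}^2,\\
 \|\mathcal R\psi\|_{L^2}^2\lesssim\eps^{-1}\|\psi\|^2,\qquad\|\mathcal R\psi\|_{H^1}^2\lesssim\eps\|h\psi\|^2 .
\end{gather*}
By interpolation, $\|h^{1/2}\mathcal Ew\|\lesssim\|w\|_{H^{1/2}}$ and $\|\mathcal R\psi\|_{H^{1/2}}\lesssim\|h^{1/2}\psi\|$. Since $\int v=0$, we also have $\langle v_i,\psi\rangle=\int v\,(\mathcal R\psi)_i\,dy$. Hence, for $x\in\mathbb R^n$,
\[
 \Bigl\|h^{1/2}\sum_ix_iu_i\Bigr\|\lesssim\delta|x|,\qquad\Bigl\|h^{-1/2}\sum_ix_iv_i\Bigr\|\lesssim\delta|x| .
\]
The symmetrized correlations between $\phi$ and $\pi$ vanish, so the claim follows.

\emph{Step 3: protocol.} Alice's operation swaps her $n$ oscillators with oscillators $(q_i',p_i')$ of her apparatus, which start in their vacuum states. With the modes so obtained she carries out Braunstein--Kimble teleportation~\cite{BK} on $n$ input modes. Bob receives each input displaced by $(\phi(v_i),\pi(u_i))$.

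This noise is classical and Gaussian. By Step 2, Bob can add further Gaussian noise that makes its covariance exactly $C\delta^2$ times the identity. The result is $n$ independent copies of a one-mode channel that tends to the identity as $\delta\to0$.

Alice encodes a qubit in the two lowest levels of each mode, and Bob replaces leakage to higher levels by a fixed state. Twirling with random Pauli operators turns each copy into a Pauli channel. We fix $\delta$ so that its error probability is at most $1/100$. By the quantum Gilbert--Varshamov bound~\cite{CRSS}, for all large $n$ there is a stabilizer code with at least $n/2$ logical qubits and distance at least $n/20$. It can fail only if at least $n/40$ errors occur. By Hoeffding's inequality this has probability at most $e^{-cn}$.

\emph{Step 4: energy.} The profiles are now fixed, so $\|u_i^-\|^2\lesssim\eps$ and $\|hu_i^-\|^2+\|v_i^-\|^2\lesssim1/\eps$. It follows that $\langle p_i^2\rangle=\frac12\langle u_i^-,hu_i^-\rangle\lesssim1$. For a cell $U$, (\ref{eq:HS}) with $k=1/\eps$ gives $\|h^{-1/2}1_U\|^2\lesssim\eps$, and hence $\langle q_i^2\rangle\lesssim1$.

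In the Heisenberg picture the swap sends $a(z)$ to
\[
 a(z)+2^{-1/2}\sum_i\bigl[\langle z,h^{1/2}u_i^-\rangle(q_i'-q_i)-i\langle z,h^{-1/2}v_i^-\rangle(p_i'-p_i)\bigr].
\]
We apply this to the initial state with $z=h^{1/2}e$, and sum the squared norms over an orthonormal basis of vectors $e$. Since the cells are disjoint, the vectors $hu_i^-$ are mutually orthogonal, and so are the $v_i^-$. Therefore
\[
 \langle H\rangle_\Psi\le\sum_i\Bigl[\|hu_i^-\|^2\langle(q_i'-q_i)^2\rangle+\|v_i^-\|^2\langle(p_i'-p_i)^2\rangle\Bigr]\lesssim n/\eps.\qedhere
\]
\end{proof}

\section{Comparison with black hole thermodynamics}
\label{sec:compare}

\subsection{The equation of state}

Let $\A=\int_{\partial B}N^{1-d}dA$ be the optical area of the surface. Since $\partial B$ is smooth and compact, normal coordinates show that there is an $\eps_0\le\A^{1/(d-1)}$ such that, for all $\eps\le\eps_0$,
\begin{equation}
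 |U_\eps|\lesssim\A\eps,\qquad\text{and there are at least $c\A/\eps^{d-1}$ disjoint $\eps$-cells}.
 \label{eq:G}
\end{equation}
The constants here depend only on $d$. The shape of the surface enters only through $\eps_0$.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:W}) and (\ref{eq:G}).
\begin{enumerate}
\item[(i)] Let $m\ge C\A/\eps_0^{d-1}$. Every protocol that teleports $m$ qubits with fidelity at least $1/2$ needs an operation of energy $\gtrsim m^{d/(d-1)}\A^{-1/(d-1)}$. An energy of the same order suffices for fidelity $1-e^{-cm}$.
\item[(ii)] Let $b>0$ and $E\ge b\A/\eps_0^d$. With constants that may also depend on $b$,
\[
 S(E)\asymp\A^{1/d}E^{(d-1)/d},\qquad T_{ent}\asymp(E/\A)^{1/d}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For sufficiency, choose $\eps$ by $c\A/\eps^{d-1}=2m$ and apply Theorem~\ref{thm:tele} to $2m$ cells. For necessity, (\ref{eq:Fano}) and Theorem~\ref{thm:upper} give $m\lesssim\eps E+\A/\eps^{d-1}$. Take $\eps$ to be a fixed multiple of $(\A/m)^{1/(d-1)}$, large enough that the last term can be absorbed on the left. Then $E\gtrsim m/\eps$. In both cases $\eps\le\eps_0$ if $C$ is large enough.

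(ii) Put $E_0=\A/\eps_0^d$. For $E\ge E_0$, the upper bound on $S$ is Theorem~\ref{thm:upper} with $\eps=(\A/E)^{1/d}$. For $E\ge CE_0$, the lower bound follows from (i) and (\ref{eq:Fano}). Monotonicity and concavity extend the two bounds down to $bE_0$. Concavity also gives, for $\Lambda>1$,
\[
 \frac{S(\Lambda E)-S(E)}{\Lambda E}\le\frac1{T_{ent}}\le\frac{S(E)}E .
\]
For a large fixed $\Lambda$ the bounds on $S$ imply $S(\Lambda E)\ge2S(E)$. Both sides are then comparable to $S(E)/E$.
\end{proof}

Equivalently, $S\asymp\A T_{ent}^{d-1}$ and $E\asymp\A T_{ent}^d$. This is the Stefan--Boltzmann law of a gas confined to the surface, at the local Tolman temperature $T_{ent}/N$.

\subsection{Minkowski, Schwarzschild and Reissner--Nordstr\"om spacetimes}

To let the surface approach a horizon, we need uniform control of $K$ and $\eps_0$. Let $d=3$ and
\[
 N^2=f(r)=1-\frac{2M}r+\frac{Q^2}{r^2},\qquad|Q|\le M,
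\]
outside the outer horizon. The optical metric is $dx^2+\rho^2d\Omega^2$, with $dx=dr/f$ and $\rho=r/\sqrt f$. Define
\[
 \lambda=f'/2+1/\rho .
\]
In this region $0<f\le1$, $f'\ge0$ and $|f''|\le4/r^2$. It follows that
\[
 |\partial_x\ln N|\le\lambda,\qquad|\partial_x\ln\rho|\le\lambda,\qquad|\partial_x\lambda|\le2/\rho^2+\lambda/\rho\le3\lambda^2 .
\]
Thus $\lambda$ at most doubles within a distance $1/(6\lambda)$ of any point, and
\begin{equation}
 \text{$\ln N$ and $\ln\rho$ change by at most $1/3$ within that distance.}
 \label{eq:window}
\end{equation}
Since $\lambda\rho\ge1$, every sphere $r=r_B$ satisfies (\ref{eq:G}) with $\eps_0=c_0/\lambda(r_B)$, where $c_0$ is an absolute constant. The cells are products of an interval in $x$ with small squares on the sphere. The remaining ingredient is proved in Appendix~\ref{app:RN}.

\begin{lemma}\label{lem:RN}
These spacetimes satisfy (\ref{eq:W}) with an absolute constant $K$.
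\end{lemma}

\begin{corollary}\label{cor:BH}
For every sphere $r=r_B$, the relations (\ref{eq:main}) hold for $E\ge b\A\lambda(r_B)^3$, with constants that depend only on $b$. In particular, let $|Q|<M$, and let the sphere lie at proper altitude $\alpha\le r_0/2$ above the horizon $r=r_0$. Then, for $E\ge b\kappa A/\alpha^2$,
\begin{equation}
 S(E)\asymp\frac A{\alpha^2}\left(\frac{E\alpha^2}{\kappa A}\right)^{2/3},\qquad
 T_{ent}\asymp T_{BH}\left(\frac{E\alpha^2}{\kappa A}\right)^{1/3}.
 \label{eq:BH}
\end{equation}
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main}(ii). For the second, let a dot denote the derivative with respect to proper altitude. Then $\dot N=f'/2$ and $|\ddot N|=N|f''|/2\le2N/r_0^2$, with $N=0$ and $\dot N=\kappa$ at the horizon. Up to altitude $r_0/2$, comparison with the linear equation gives
\[
 |\dot N-\kappa|\le\kappa\,\bigl[\cosh(2^{-1/2})-1\bigr]<0.27\,\kappa .
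\]
Hence $N(r_B)\asymp\kappa\alpha$, $r_B\asymp r_0$ and $\lambda(r_B)\asymp\kappa$. Substituting $\A\asymp A/(\kappa\alpha)^2$ gives (\ref{eq:BH}).
\end{proof}

The small backreaction condition of Ref.~\cite{thesis} requires the entanglement energy to cancel the negative Boulware energy above the altitude $\alpha$. This sets $E$ equal to a fixed numerical multiple of $\kappa A/\alpha^2$. At that energy (\ref{eq:BH}) reads
\[
 S\asymp A/\alpha^2,\qquad T_{ent}\asymp T_{BH}.
\]
These are the relations (\ref{eq:lattice}), with the altitude of the surface in place of the lattice spacing. They hold uniformly as $\alpha\to0$ and as $|Q|\to M$. In Minkowski spacetime, (\ref{eq:main}) at $E\asymp A/a^3$ gives $S\asymp A/a^2$ and $T_{ent}\asymp1/a$, which is the behaviour found numerically in Ref.~\cite{thesis}. Thus the flat and the curved results follow from a single equation of state.

\section{Discussions}
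\label{sec:disc}

We have shown that an energy budget alone makes the accessible entanglement across a sharp surface finite, and that the resulting entropy is comparable to the number of qubits that can be teleported.

The result also quantifies the proposal of Ref.~\cite{thesis} that black hole information is carried outward by teleportation. Give Alice the whole mass of a Schwarzschild black hole as her budget. In Planck units, (\ref{eq:BH}) gives
\[
 S(M)\asymp S_{BH}\,\alpha^{-2/3}\qquad(1\le\alpha\le M).
\]
Within the model, a number of qubits of order $S_{BH}$ can therefore be sent only across a surface at a Planck-scale altitude. At an altitude of order $M$ the number is only of order $S_{BH}^{2/3}$. The optimal cells then have size $M^{1/3}$, a length that Sorkin obtained from a different argument about horizon fluctuations~\cite{Sorkin}.

Our theorems have three limitations. First, they determine orders of magnitude and not numerical coefficients, so they do not give the factor $1/4$ in $S_{BH}$. Second, they concern a free field in its ground state on a fixed background. The small backreaction condition is an input, and the Hartle--Hawking state is not covered. Third, $E$ is the energy injected by the sender. Ref.~\cite{BCFO} counts the net energy left in the field at the end, which may be smaller because the receiver can recover energy after hearing from the sender. Theorem~\ref{thm:main} proves the exponent $d/(d-1)$ of that reference for the injected energy, and we claim no lower bound on the net energy.

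\appendix

\section{A proof of Lemma \ref{lem:division}}
\label{app:division}

Write $U=U_\eps$. Choose a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ with gradients $\lesssim1/\eps$, such that $\chi_0$ is supported within $3\eps$ of $\partial B$, $\chi_1$ is supported farther than $\eps$ from $B$, and $\chi_2$ is supported farther than $\eps$ from $\Sigma\setminus B$. Let $\eta$ be a cutoff supported in $U$, equal to $1$ within $3\eps$ of $\partial B$, with $|\nabla\eta|\lesssim1/\eps$. The identity $\|\nabla(\eta\psi)\|^2=\operatorname{Re}\langle\eta^2\psi,L\psi\rangle+\|\psi\nabla\eta\|^2$ gives
\begin{equation}
 \|\nabla(\eta\psi)\|\lesssim k\|1_U\psi\|+k^{-1}\|1_UL\psi\|\qquad(k\ge1/\eps).
 \label{eq:Cacc}
\end{equation}
The same holds with $\chi_0$ in place of $\eta$.

For $\chi=\chi_i$ we have $\|h\chi\psi\|\le\|h\psi\|+C\eps^{-1}\|1_Uh^{-1}\|\,\|h\psi\|$. By interpolation, $D=h^{1/2}\chi h^{-1/2}$ is bounded. The map $\hat\chi:z(v,u)\mapsto z(\chi v,\chi u)$ therefore extends to
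\[
 \hat\chi z=\tfrac12(D^*+D)z+\tfrac12(D^*-D)\bar z .
\]
As one does for local charges, we smear this map in time. Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$, and set $Z_i=\int\theta(t)e^{i\eps th}\hat\chi_ie^{-i\eps th}dt$. Then
\[
 X_i=\tfrac12\int\theta(t)\,e^{i\eps th}(D^*+D)e^{-i\eps th}dt,\qquad
 Y_i=\tfrac12\int\theta(t)\,e^{i\eps th}(D^*-D)e^{i\eps th}dt .
\]

\emph{(a)} The maps $\hat\chi_i$ add up to the identity, so the $X_i$ do too. The operator $e^{ith}$ evolves the data $(v,u)$ by the wave equation, and enlarges their support by at most $|t|$. The support conditions on $\chi_1$ and $\chi_2$ give the other two statements for smooth compactly supported data. They follow in general by continuity.

\emph{(b)} Let $p=0$ or $1/2$. On vectors whose spectral support is compact in $(0,\infty)$, define the form
\[
 \Xi(\tau)=\int\theta(t)\,h^{-p}e^{-\eps(\tau-it)h}(D^*-D)e^{-\eps(\tau-it)h}dt .
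\]
Then $\Xi(0)=2h^{-p}Y_i$ and $\Xi(\infty)=0$. We use the identity
\[
 h(D-D^*)+(D-D^*)h=h^{-1/2}[L,\chi]h^{-1/2}
\]
for the first derivative in $\tau$. Further derivatives in $\tau$ can be written as derivatives in $t$ and moved onto $\theta$. With $P_q=h^{-q}e^{-\eps\tau h}$, this gives
\[
 \|\Xi^{(j)}(\tau)\|_1\lesssim\eps\,\|P_{p+1/2}[L,\chi]P_{1/2}\|_1\qquad(1\le j\le d+2).
\]
Now $\langle\psi',[L,\chi]\psi\rangle=\int\nabla\chi\cdot(\psi\nabla\bar\psi'-\bar\psi'\nabla\psi)\,d\mu$, and $\eta=1$ on the support of $\nabla\chi$. So the last operator is a sum of two products of Hilbert--Schmidt operators, each with the factor $\nabla\chi$ in the middle. By (\ref{eq:HS}) and by (\ref{eq:Cacc}) with $k=1/\eps$, we have for $q=1/2$ and $q=1$
\[
 \|1_UP_q\|_2\lesssim|U|^{1/2}(\eps\tau)^{q-d/2},\qquad
 \|\nabla(\eta P_q)\|_2\lesssim\eps^{-1}(1+\tau^{-2})\,|U|^{1/2}(\eps\tau)^{q-d/2}.
\]
Hence
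\[
 \|\Xi^{(j)}(\tau)\|_1\lesssim n\eps^p\,\tau^{p+1-d}(1+\tau^{-2}).
\]
Since $p+1-d\le-3/2$, the operator $\Xi(1)=-\int_1^\infty\Xi'\,d\tau$ has trace norm $\lesssim n\eps^p$. Finally, expand $\Xi(0)$ about $\tau=1$ to order $d+1$. The remainder is a constant times $\int_0^1\tau^{d+1}\Xi^{(d+2)}(\tau)\,d\tau$, which converges in trace norm. Every term is $\lesssim n\eps^p$, and (b) follows.

\emph{(c)} The operator $h^{-1/2}X_0$ is an average of unitary conjugates of $\chi_0h^{-1/2}$ and of the adjoint of $h^{1/2}\chi_0h^{-1}$. Let $k\ge1/\eps$. We split each of these two operators by multiplying it on the right by $1(h>k)$ and by $1(h\le k)$. We claim that the first part has squared norm $\lesssim1/k$, and that the second has squared Hilbert--Schmidt norm $\lesssim|U|k^{d-1}$.

For $\chi_0h^{-1/2}$ this is immediate from (\ref{eq:HS}). For the other operator we use
\[
 \|h^{1/2}\chi_0h^{-1}\psi\|^2\le\|1_Uh^{-1}\psi\|\,\|\nabla(\chi_0h^{-1}\psi)\| .
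\]
Above the frequency $k$, the right side is $\lesssim\|\psi\|^2/k$. Below it, we sum over an orthonormal basis. The Cauchy--Schwarz inequality, (\ref{eq:HS}) and (\ref{eq:Cacc}) bound the sum by a constant times $|U|^{1/2}k^{d/2-1}\cdot|U|^{1/2}k^{d/2}$, as claimed.

Both bounds survive the averaging, so
\[
 s_j(h^{-1/2}X_0)\lesssim k^{-1/2}+(|U|k^{d-1}/j)^{1/2}.
\]
The choice $k=\eps^{-1}\max\{1,(j/n)^{1/d}\}$ gives (c). \qed

\section{A proof of Lemma \ref{lem:RN}}
\label{app:RN}

We may assume $M>0$. In the sector of angular momentum $l$, the operator $L$ is equivalent to $-\partial_x^2+V_l$ on the line, where
\[
 V_l=l(l+1)/\rho^2+ff'/r\ge l(l+1)/\rho^2 .
\]
Fix a point and take it as $x=0$. Below, $r$, $\rho$ and $\lambda$ denote their values there. Let $e_l$ and $G_l(k)$ be the diagonal values at this point of the kernels of $1(h\le k)$ and $(L+k^2)^{-1}$ in the sector. We must show that
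\begin{equation}
 \sum_l(2l+1)e_l\lesssim k^3\rho^2 .
 \label{eq:goal}
\end{equation}

\emph{Two general bounds.} The spectral theorem gives $e_l\le2k^2G_l(k)$ and $e_l\le2k^2[G_l(0)-G_l(k)]$. Moreover,
\[
 1/G_l(k)=\inf\Bigl\{\int\bigl[\psi'^2+(V_l+k^2)\psi^2\bigr]dx:\ \psi(0)=1\Bigr\}\ge2k .
\]
Let $\psi_0$ be the minimizer at $k=0$. On each half-line it is a bounded positive solution of $\psi''=V_l\psi$. It is convex there, and so does not increase with $|x|$. The trial function $\psi_0e^{-k|x|}$ gives
\[
 1/G_l(k)-1/G_l(0)\le2k\theta_l,\qquad\theta_l:=k\int\psi_0^2e^{-2k|x|}dx\le1 .
\]
Therefore
\begin{equation}
 e_l\le k,\qquad e_l\le4k^3G_l(0)^2\theta_l .
 \label{eq:two}
\end{equation}

\emph{The sectors $l\ge\rho\max(k,\lambda)$.} Put $\ell=1/(6\lambda)$ and $\nu=l/(2\rho)$, so that $\nu\ell\ge1/12$. By (\ref{eq:window}), $V_l\ge\nu^2$ for $|x|\le\ell$. Since $\psi_0$ does not increase with $|x|$, the maximum principle gives $\psi_0\le\cosh[\nu(\ell-|x|)]/\cosh\nu\ell$ on this interval. The jump of $-\psi_0'$ at the origin equals $1/G_l(0)$. Hence
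\[
 1/G_l(0)\ge2\nu\tanh\nu\ell\gtrsim\nu,\qquad\theta_l\le4k/\nu+4e^{-2\nu\ell}.
\]
By the second bound in (\ref{eq:two}), these sectors contribute to (\ref{eq:goal}) at most a constant times
\[
 k^3\rho^2\sum_{l\ge\rho\max(k,\lambda)}\Bigl(\frac{k\rho}{l^2}+\frac{e^{-l/(6\lambda\rho)}}l\Bigr)\lesssim k^3\rho^2 .
\]

\emph{The remaining sectors.} If $k\ge\lambda$, the first bound in (\ref{eq:two}) gives $\sum_{l<k\rho}(2l+1)e_l\lesssim k^3\rho^2$. If $k<\lambda$, there are at most $2\lambda\rho$ remaining sectors. By the second bound it then suffices to prove
\begin{equation}
 (2l+1)G_l(0)^2\le\pi^2\rho/\lambda .
 \label{eq:static}
\end{equation}

For $|Q|<M$, put $m_0=\sqrt{M^2-Q^2}$, $z=(r-M)/m_0$ and $\sigma=\sqrt{z^2-1}$, so that $\rho=r^2/(m_0\sigma)$. The static solutions are $rP_l(z)$ and $rQ_l(z)$, where $P_l$ and $Q_l$ are the Legendre functions. Their Wronskian in $x$ has absolute value $m_0$, so $G_l(0)=\rho\sigma P_l(z)Q_l(z)$. Put $\gamma=\sigma/(z+\sigma)$. Laplace's integral gives $P_l(z)\le(z+\sigma)^l$, and Heine's integral is $Q_l(z)=\int_0^\infty(z+\sigma\cosh t)^{-l-1}dt$. Hence
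\[
 \sigma P_lQ_l\le\gamma\int_0^\infty\frac{dt}{1+(l+1)\gamma t^2/2}=\pi\sqrt{\frac\gamma{2(l+1)}} .
\]
Since $f\ge0$ implies $M-Q^2/r\le r-M$, we have
\[
 \lambda\rho=1+\frac{M-Q^2/r}{m_0\sigma}\le1+\frac z\sigma=\frac1\gamma .
\]
This proves (\ref{eq:static}).

For $|Q|=M$, the static solutions are $r(r-M)^l$ and $r(r-M)^{-l-1}$. Then $G_l(0)=\rho/(2l+1)$ and $\lambda\rho=1+M/r\le2$, so (\ref{eq:static}) holds again. \qed

\begin{thebibliography}{99}
\bibitem{BH} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973); S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{BKLS} L. Bombelli, R. K. Koul, J. Lee and R. D. Sorkin, Phys. Rev. D {\bf 34}, 373 (1986).
\bibitem{Srednicki} M. Srednicki, Phys. Rev. Lett. {\bf 71}, 666 (1993).
\bibitem{thesis} S. Mukohyama, {\it The origin of black hole entropy}, doctoral thesis, Kyoto University (1998), gr-qc/9812079.
\bibitem{MSK} S. Mukohyama, M. Seriu and H. Kodama, gr-qc/9701059 and gr-qc/9712018.
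\bibitem{CS} S. M. Chandran and S. Shankaranarayanan, {\it One-to-one correspondence between entanglement mechanics and black hole thermodynamics}, arXiv:2010.03418.
\bibitem{embezzle} L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming, {\it Relativistic quantum fields are universal entanglement embezzlers}, Phys. Rev. Lett. {\bf 133}, 261602 (2024).
\bibitem{FR} J. Foo and T. C. Ralph, {\it Continuous-variable quantum teleportation with vacuum-entangled Rindler modes}, arXiv:2001.03387.
\bibitem{BCFO} C. B\'eny, C. T. Chubb, T. Farrelly and T. J. Osborne, {\it Energy cost of entanglement extraction in complex quantum systems}, Nat. Commun. {\bf 9}, 3792 (2018), arXiv:1711.06658.
\bibitem{HJ} L. Hackl and R. H. Jonsson, {\it Minimal energy cost of entanglement extraction}, Quantum {\bf 3}, 165 (2019).
\bibitem{HS} S. Hollands and K. Sanders, {\it Entanglement measures and their properties in quantum field theory}, arXiv:1702.04924.
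\bibitem{Bek} H. Casini, arXiv:0804.2182; P. Hayden and J. Wang, arXiv:2309.07436; R. Longo, arXiv:2409.14408.
\bibitem{GA} S. J. Garratt and D. A. Abanin, {\it Quantum matter is weakly entangled at low energies}, arXiv:2604.14143.
\bibitem{OP} M. Ohya and D. Petz, {\it Quantum Entropy and Its Use} (Springer, 1993), Chapter 5.
\bibitem{EW} J. Eisert and M. M. Wolf, {\it Gaussian quantum channels}, quant-ph/0505151; M. M. Wolf, G. Giedke and J. I. Cirac, Phys. Rev. Lett. {\bf 96}, 080502 (2006).
\bibitem{RRBLT} R. Rubboli, B. Regula, M. Berta, L. Lami and M. Tomamichel, {\it Entropic measures of quantum information}, arXiv:2611.08254.
\bibitem{LHAW} L. Lami, C. Hirche, G. Adesso and A. Winter, Phys. Rev. Lett. {\bf 117}, 220502 (2016).
\bibitem{LM} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications I} (Springer, 1972), Chapter 1, Section 11.
\bibitem{BK} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. {\bf 80}, 869 (1998).
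\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, Phys. Rev. Lett. {\bf 78}, 405 (1997).
\bibitem{Sorkin} R. D. Sorkin, {\it How wrinkled is the surface of a black hole?}, gr-qc/9701056.
\end{thebibliography}

\end{document}
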